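\documentclass[a4paper]{article}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times,bbm,a4wide,cite,enumerate}
\usepackage[mathscr]{euscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\id}{\mathbbm{1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\Ao}{\mathsf{A}}
\newcommand{\Bo}{\mathsf{B}}
\newcommand{\Mo}{\mathsf{M}}
\newcommand{\Af}{\mathbf{A}}
\newcommand{\Hscr}{\mathscr{H}}
\newcommand{\Kscr}{\mathscr{K}}
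\newcommand{\Gscr}{\mathscr{G}}
\newcommand{\Mscr}{\mathscr{M}}
\newcommand{\Xscr}{\mathscr{X}}
\newcommand{\Srel}[2]{S\big(#1\|#2\big)}
\newcommand{\ip}[2]{\langle #1|#2\rangle}
\newcommand{\kb}[1]{|#1\rangle\langle #1|}
\newcommand{\lgen}{\lambda_{\rm gen}}
\newcommand{\ltriv}{\lambda_{\rm triv}}

\begin{document}
\title{Measurement uncertainty relations for all the observables of a finite-dimensional system: Exact bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how well a single measurement can approximate all the observables of a $d$-dimensional quantum system, general POVMs included. Let $H_d=1+\frac12+\dots+\frac1d$. For every $d\geq2$, the smallest worst-case loss of information, measured by relative entropy, is $\log(d/H_d)$. We also find the extreme values of two standard measures of incompatibility over all families of observables: the generalized robustness has infimum $H_d/d$, and the joint measurability degree has infimum $(H_d-1)/(d-1)$. In all three problems the uniform measurement over pure states is optimal, and POVMs are no more incompatible than orthonormal bases. As a consequence, the largest violation of a steering inequality with positive coefficients by a state of Schmidt number $d$ is $d/H_d$. The proofs rest on two sharp lower bounds for the expected maximum of Gaussian quadratic forms.
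\end{abstract}

\section{Introduction}

Incompatible observables can be measured together only approximately, and a \emph{measurement uncertainty relation} (MUR) says how large the resulting errors must be \cite{BLW14}. Barchielli, Gregoratti and Toigo \cite{BGT} proposed to measure these errors by relative entropy. They computed or estimated the minimal error for some symmetric pairs and triples, and they used approximate cloning to obtain an upper bound valid for arbitrary observables. The infinite family of all the components of a spin was later treated in \cite{BG20}.

Behind such examples lies a question about the system itself: how incompatible can its observables be? For two observables this was asked in \cite{BHSS13,HSTZ14}, in terms of the noise needed to make them compatible. The case of a fixed number of observables has been studied intensively since then \cite{DFK19,Des26,DF26}. Here we fix only the dimension $d$, and we allow any number of observables with any number of outcomes.

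For sharp observables the answer is known from hidden state models. Mixed with white noise, they are all compatible exactly up to the visibility
\begin{equation}\label{eq:eta}
\eta_d=\frac{H_d-1}{d-1},\qquad H_d=\sum_{j=1}^d\frac1j ;
\end{equation}
see \cite{WJD07,APBTA07,HKRS15}. The model, which goes back to Werner \cite{Wer89}, measures a pure state and reports the nearest basis vector. Its analysis uses the symmetries of a basis, which a general positive operator valued measure (POVM) does not have.

For POVMs, both cloning and the model of \cite{APBTA07} give a visibility of order $1/d$. Kotowski and Oszmaniec \cite{KO25} obtained the correct order of magnitude, namely $0.02\,\eta_d$, from the solution of the Kadison--Singer problem, and they suggested that the constant might be removed. This is true for qubits, by the work of Zhang and Chitambar \cite{ZC24} and of Renner \cite{Ren24}. Very recently, Zhang and Chen \cite{ZC26} found the POVM steering threshold of Werner states in every dimension. In the present language that result concerns the negative visibility $-1/d$, and for $d\geq3$ it does not determine the best approximations.

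In this paper we prove that, in every dimension, one fixed measurement produces by classical post-processing two approximations $\Bo$ and $\Bo'$ of every POVM $\Ao$, with
\begin{equation}\label{eq:main}
\Bo(x)\geq\frac{H_d}{d}\,\Ao(x),\qquad
\Bo'(x)=\eta_d\,\Ao(x)+(1-\eta_d)\,p(x)\id .
\end{equation}
Here $p$ is a probability depending on $\Ao$. Neither constant can be improved. The first relation gives the exact entropic MUR for the set of all observables, the extreme value of the generalized robustness, and the optimal bound on steering in terms of the Schmidt number. The second gives the extreme value of the joint measurability degree of \cite{BHSS13,HSTZ14}. Thus, for these measures, the gap between POVMs and sharp observables is closed completely.

We do not prove that $p$ can always be taken to be the white noise $\Tr\Ao(x)/d$, which is the form in which the question is posed in \cite{KO25}. We obtain this stronger conclusion for observables that are covariant under a group acting transitively on their outcomes.

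By duality, \eqref{eq:main} amounts to two lower bounds for the expected maximum of quadratic forms in a Gaussian vector. When the forms are the rank-one projections onto the directions of the POVM, these reduce to the complex analogue of an inequality of Schechtman and Schmuckenschl\"ager \cite{SS95}, which follows from the Brascamp--Lieb inequality. We need general forms, and we argue differently. As in \cite{ZC26}, we consider a Gaussian vector along one direction of the POVM at a time, and then average over the directions. The new ingredients are two nonlinear inequalities in one variable. Their averages constrain the distribution of the maximum, in the manner of Stein's method \cite{Ste72}, and a maximum principle completes the comparison with an orthonormal basis.

Section \ref{sec:MUR} contains the MURs and their consequences, and derives them from the Gaussian inequalities. These are proved in Section \ref{sec:gauss}. Section \ref{sec:concl} discusses what remains open. The two one-variable inequalities are proved in Appendices \ref{app:A} and \ref{app:B}.

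\subsection{Observables and joint measurements}

\paragraph{Observables} Throughout, $\Hscr=\Cbb^d$ with $d\geq2$. An observable on a finite set $\Xscr$ is a family of positive operators $\Ao(x)$, $x\in\Xscr$, with sum $\id$. The set of these is $\Mscr(\Xscr)$. The distribution of $\Ao$ in the state $\rho$ is $\Ao^\rho(x)=\Tr\{\rho\Ao(x)\}$. The relative entropy of two probabilities is $\Srel pq=\sum_xp(x)\log[p(x)/q(x)]$, with logarithms in base 2.

\paragraph{Rank-one refinements} By diagonalizing each $\Ao(x)$, we find finitely many unit vectors $v_b$, weights $w_b>0$ and outcomes $x(b)$ such that, with $P_b=\kb{v_b}$,
\begin{equation}\label{eq:frame}
\Ao(x)=\sum_{b:\,x(b)=x}w_bP_b,\qquad \sum_bw_bP_b=\id,\qquad\sum_bw_b=d .
\end{equation}

\paragraph{Joint measurements} Let $\Af=(\Ao_1,\dots,\Ao_n)$ with $\Ao_i\in\Mscr(\Xscr_i)$. An \emph{approximate joint measurement} of $\Af$ is any $\Mo\in\Mscr(\Xscr_1\times\dots\times\Xscr_n)$. Its marginal $\Mo_{[i]}$ is obtained by summing over all outcomes but the $i$-th. The family is \emph{compatible} if some $\Mo$ has $\Mo_{[i]}=\Ao_i$ for all $i$.

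\subsection{Gaussian vectors and the uniform measurement}

Let $g\in\Hscr$ be a random vector with density $\pi^{-d}\rme^{-\|g\|^2}$, so that $\E\kb g=\id$. Its squared coordinates $|g_j|^2$ are independent exponential variables. Hence
\begin{equation}\label{eq:F0}
F_0=\max_{j\leq d}|g_j|^2\qquad\text{satisfies}\qquad\Pbb(F_0\leq\ell)=(1-\rme^{-\ell})^d,\quad\E F_0=H_d .
\end{equation}
We denote by $\Gscr(\Xscr)$ the set of the observables
\begin{equation}\label{eq:G}
\Bo(x)=\E\big[q_x(g)\kb g\big],
\end{equation}
where the functions $q_x\geq0$ are measurable and $\sum_xq_x=1$. After integrating out the length of $g$, these are the post-processings of the \emph{uniform measurement} $d\,\kb\psi\,\rmd\psi$ on the unit sphere.

\begin{proposition}\label{prop:G}
The sets $\Gscr(\Xscr)$ have the following properties.
\begin{enumerate}[(i)]
\item Any observables $\Bo_i\in\Gscr(\Xscr_i)$, $i=1,\dots,n$, are compatible.
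\item The set $\Gscr(\Xscr)$ is convex and compact. For selfadjoint operators $X_x$,
\begin{equation}\label{eq:support}
\max_{\Bo\in\Gscr(\Xscr)}\sum_x\Tr\{X_x\Bo(x)\}=\E\max_x\ip g{X_xg}.
\end{equation}
\end{enumerate}
\end{proposition}
\begin{proof}
For (i), insert in \eqref{eq:G} the product of the functions defining the $\Bo_i$. For (ii), the admissible families $(q_x)$ form a convex weak*-compact set of bounded functions, on which \eqref{eq:G} is linear and continuous. The maximum is attained by choosing, for each $g$, an outcome that maximizes $\ip g{X_xg}$.
\end{proof}

\section{Universal measurement uncertainty relations}\label{sec:MUR}

\subsection{Information loss and degrees of compatibility}

When the number of observables is unrestricted, it is natural to consider the largest of the individual errors, as in \cite{BG20}, in place of their sum.

\begin{definition}
The \emph{minimum information loss} of $\Af=(\Ao_1,\dots,\Ao_n)$ is
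\[
I(\Af)=\inf_\Mo\,\max_i\,\sup_\rho\,\Srel{\Ao_i^\rho}{\Mo_{[i]}^\rho},
\]
where $\Mo$ ranges over all the approximate joint measurements of $\Af$.
\end{definition}

The next two quantities measure incompatibility by the noise that destroys it. The noise is arbitrary in the first \cite{Haa15,DFK19}, and independent of the state in the second \cite{BHSS13,HSTZ14}. Smaller values mean greater incompatibility.

\begin{definition}
The \emph{generalized robustness} $\lgen(\Af)$ is the largest $\lambda\in[0,1]$ for which some $\Mo$ satisfies $\Mo_{[i]}(x)\geq\lambda\Ao_i(x)$ for all $i,x$. The \emph{joint measurability degree} $\ltriv(\Af)$ is the largest $\lambda\in[0,1]$ for which there are probabilities $p_i$ making the observables $\lambda\Ao_i+(1-\lambda)p_i\id$ compatible.
\end{definition}

\subsection{The optimal approximate joint measurement}

\begin{theorem}\label{thm:universal}
Let $d\geq2$ and $\Ao\in\Mscr(\Xscr)$.
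\begin{enumerate}[(i)]
\item There is $\Bo\in\Gscr(\Xscr)$ such that $\Bo(x)\geq(H_d/d)\,\Ao(x)$ for all $x$.
\item There is a probability $p$ on $\Xscr$ such that $\eta_d\Ao+(1-\eta_d)p\id\in\Gscr(\Xscr)$.
\end{enumerate}
\end{theorem}
\begin{proof}
We use Theorem \ref{thm:gauss}, which is proved independently in Section \ref{sec:gauss}.

(i) The families $(\Bo(x)-N_x)_x$, with $\Bo\in\Gscr(\Xscr)$ and $N_x\geq0$, form a closed convex set. Suppose it does not contain $(H_d/d)\Ao$. Then a linear functional, given by selfadjoint operators $X_x$, is strictly larger at this point than its supremum on the set. The supremum is finite only if all $X_x\geq0$, and it is then given by \eqref{eq:support}. This contradicts \eqref{eq:gaussA}.

(ii) Apply the same argument to the families $(\Bo(x)-\beta_x\id)_x$, with $\beta_x\in\Rbb$. Now a separating functional must have $\Tr X_x=0$, which is excluded by \eqref{eq:gaussB}. Hence there are real numbers $\beta_x$ such that $(\eta_d\Ao(x)+\beta_x\id)_x\in\Gscr(\Xscr)$. Their sum is $1-\eta_d$. If every $\Ao(x)$ has rank one, positivity on its kernel gives $\beta_x\geq0$, as required. In general, apply this conclusion to the refinement $(w_bP_b)_b$ in \eqref{eq:frame}, and merge the outcomes with the same $x(b)$.
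\end{proof}

\begin{theorem}\label{thm:exact}
Let $d\geq2$. As $\Af$ ranges over all finite families of observables on $\Cbb^d$,
\begin{equation}\label{eq:exact}
\sup_\Af I(\Af)=\log\frac d{H_d},\qquad
\inf_\Af\lgen(\Af)=\frac{H_d}d,\qquad
\inf_\Af\ltriv(\Af)=\frac{H_d-1}{d-1}.
\end{equation}
The three values are unchanged if only measurements in orthonormal bases are allowed.
\end{theorem}
\begin{proof}
Theorem \ref{thm:universal} and Proposition \ref{prop:G}(i) give $\lgen\geq H_d/d$ and $\ltriv\geq\eta_d$. The inequality $\Bo\geq(H_d/d)\Ao$ also bounds every ratio $\Ao^\rho(x)/\Bo^\rho(x)$ by $d/H_d$. Therefore $I\leq\log(d/H_d)$.

The converse is a finite version of the argument of \cite{WJD07}. For an orthonormal basis $e=(e_x)$, put $m(e,\rho)=\max_x\ip{e_x}{\rho e_x}$. Let $e$ be Haar distributed. If $\rho$ is pure, $m(e,\rho)$ has the law of $F_0/\|g\|^2$. This ratio is independent of $\|g\|^2$, so its mean is $H_d/d$. By convexity the mean is at most $H_d/d$ for every state. Moreover, $m(e,\cdot)$ is 1-Lipschitz in trace norm. Given $\epsilon>0$, the law of large numbers, applied on a finite net of states, thus provides bases $e^1,\dots,e^n$ with
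\begin{equation}\label{eq:net}
\frac1n\sum_{i=1}^nm(e^i,\rho)\leq\frac{H_d}d+\epsilon\qquad\text{for all states }\rho .
\end{equation}
Let $\Ao_i(x)=\kb{e^i_x}$. Every approximate joint measurement $\Mo$ satisfies
\begin{equation}\label{eq:fid}
\frac1{nd}\sum_{i,x}\Tr\{\Ao_i(x)\Mo_{[i]}(x)\}
=\frac1d\sum_{x_1,\dots,x_n}\Tr\Big\{\Mo(x_1,\dots,x_n)\,\frac1n\sum_i\Ao_i(x_i)\Big\}
\leq\frac{H_d}d+\epsilon .
\end{equation}
The left hand side is at least $\lambda$ if $\Mo_{[i]}\geq\lambda\Ao_i$. It equals $\lambda+(1-\lambda)/d$ if $\Mo_{[i]}=\lambda\Ao_i+(1-\lambda)p_i\id$. Finally, \eqref{eq:fid} gives $i$ and $x$ such that $\Mo_{[i]}^\rho(x)\leq H_d/d+\epsilon$ in the state $\rho=\Ao_i(x)$. In this state $\Srel{\Ao_i^\rho}{\Mo_{[i]}^\rho}=-\log\Mo_{[i]}^\rho(x)$. Letting $\epsilon\to0$ proves the three reverse inequalities.
\end{proof}

So one apparatus approximates every observable in every state with a loss of at most $\log(d/H_d)$ bits, and no apparatus can guarantee less. For $d=2$ this is the value $\log(4/3)$ found in \cite{BG20} for the spin components. For $d=3$ and $d=4$ it is $\log(18/11)$ and $\log(48/25)$.

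\begin{remark}
\begin{enumerate}
\item The entropic incompatibility degree of \cite{BGT} is $c_{\rm inc}(\Af)=\inf_\Mo\sup_\rho\sum_i\Srel{\Ao_i^\rho}{\Mo_{[i]}^\rho}$. We obtain
\[
c_{\rm inc}(\Ao_1,\dots,\Ao_n)\leq n\log(d/H_d).
\]
This improves the universal cloning bound $n\log[n(d+1)/(d+n)]$ of \cite{BGT} whenever $n\geq d/(H_d-1)$.
\item The same proof gives the exact value $\log(d/H_d)$ for every R\'enyi divergence, and $1-H_d/d$ for the total variation distance. The latter is the error of \cite{BLW14} for the discrete metric and exponent one.
\end{enumerate}
\end{remark}

\subsection{Symmetries and white noise}

Call $\Ao\in\Mscr(\Xscr)$ \emph{transitively covariant} if a finite group $\Gamma$ acts transitively on $\Xscr$ and has a projective unitary representation $U$ with $U(\gamma)\Ao(x)U(\gamma)^*=\Ao(\gamma x)$. Bases and finite phase-space observables are examples. The group may depend on $\Ao$.

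\begin{corollary}\label{cor:white}
Let $\lambda\in[0,1]$ and $\Ao_\lambda(x)=\lambda\Ao(x)+(1-\lambda)\Tr\{\Ao(x)\}\id/d$. All finite families of observables $\Ao_\lambda$, with $\Ao$ transitively covariant, are compatible if and only if $\lambda\leq\eta_d$.
\end{corollary}
\begin{proof}
The maps $\Bo\mapsto U(\gamma)\Bo(\gamma^{-1}\,\cdot\,)U(\gamma)^*$ preserve the convex set $\Gscr(\Xscr)$ and fix $\Ao$. Averaging Theorem \ref{thm:universal}(ii) over $\Gamma$ replaces $p(x)$ by $1/|\Xscr|=\Tr\{\Ao(x)\}/d$. Thus $\Ao_{\eta_d}\in\Gscr(\Xscr)$. Since also $\Ao_0\in\Gscr(\Xscr)$, smaller visibilities follow by convexity. Necessity follows from the last statement of Theorem \ref{thm:exact}.
\end{proof}

\subsection{Connections with steering}

Let $\omega$ be a state on a finite-dimensional space $\Kscr\otimes\Kscr'$. A steering inequality with coefficients $X_{i,x}\geq0$ on $\Kscr'$ compares the quantities
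\[
W=\sum_{i,x}\Tr\{\omega\,(\Ao_i(x)\otimes X_{i,x})\}
\qquad\text{and}\qquad
L=\max_{x_1,\dots,x_n}\Big\|\sum_iX_{i,x_i}\Big\| ,
\]
where the $\Ao_i$ are observables on $\Kscr$. Local hidden state models satisfy $W\leq L$. Recall that $\omega$ has Schmidt number at most $d$ if it is a mixture of pure states of Schmidt rank at most $d$. Bounds on $W/L$ for such states serve to certify the dimension of entanglement \cite{DSU21,Des22,Des26}. For unbiased two-outcome inequalities the sharp dimension dependence was studied in \cite{BN22}. We obtain the optimal bound with no restriction on settings or outcomes.

\begin{corollary}\label{cor:steer}
The supremum of $W/L$ over all states of Schmidt number at most $d$, all observables and all positive coefficients with $L>0$ is $d/H_d$.
\end{corollary}
\begin{proof}
For the upper bound we may assume that $\omega$ is pure. Its Schmidt decomposition gives $W=\sum_{i,x}\Tr\{X_{i,x}R\,\Ao_i'(x)R^*\}$, where $R:\Cbb^d\to\Kscr'$ has $\Tr RR^*=1$ and the $\Ao'_i$ are observables on $\Cbb^d$. Choose $\Mo$ with $\Mo_{[i]}\geq(H_d/d)\Ao_i'$. Then
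\[
W\leq\frac d{H_d}\sum_{x_1,\dots,x_n}\Tr\Big\{R\,\Mo(x_1,\dots,x_n)R^*\sum_iX_{i,x_i}\Big\}\leq\frac d{H_d}\,L .
\]
Conversely, take $X_{i,x}=\kb{e^i_x}$ with the bases in \eqref{eq:net}, so that $L\leq n(H_d/d+\epsilon)$. The maximally entangled state, measured in the complex conjugate bases, gives $W=n$.
\end{proof}

\section{Lower bounds for Gaussian maxima}\label{sec:gauss}

All the results above rest on the following theorem.

\begin{theorem}\label{thm:gauss}
Let $\Ao\in\Mscr(\Xscr)$, and let $X_x$, $x\in\Xscr$, be selfadjoint operators on $\Cbb^d$.
\begin{enumerate}[(i)]
\item If $X_x\geq0$ for all $x$, then
\begin{equation}\label{eq:gaussA}
\E\max_x\ip g{X_xg}\geq\frac{H_d}d\sum_x\Tr\{X_x\Ao(x)\}.
\end{equation}
\item If $\Tr X_x=0$ for all $x$, then
\begin{equation}\label{eq:gaussB}
\E\max_x\ip g{X_xg}\geq\frac{H_d-1}{d-1}\sum_x\Tr\{X_x\Ao(x)\}.
\end{equation}
\end{enumerate}
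\end{theorem}

\begin{remark}
Let $J$ be a linear map from $\Cbb^d$ into a complex normed space, and let $\sum_x\kb{u_x}\leq\id$. Choose unit functionals $\varphi_x$ norming the vectors $Ju_x$, and apply (i) to the forms $|\varphi_x(Jg)|^2$. This gives $\sum_x\|Ju_x\|^2\leq(d/H_d)\,\E\|Jg\|^2$. In other words, the 2-summing norm of $J$ is at most $\sqrt{d/H_d}$ times its Gaussian $\ell$-norm. Equality holds for the identity into $\ell_\infty^d$.
\end{remark}

\subsection{A comparison principle}

We write $y_+=\max(y,0)$ and $y\vee\ell=\max(y,\ell)$. For $t\geq0$, let
\[
k(t)=\frac t{\rme^t-1}=\frac t2\coth\frac t2-\frac t2,\qquad\Psi(t)=\int_t^\infty k(s)\,\rmd s .
\]
The function $k$ is positive, decreasing and convex, with $k(0)=1$ and $k'(0)=-1/2$. It decays exponentially, together with its derivatives, and
\begin{equation}\label{eq:kode}
t\,k'(t)=k(t)\big(1-t-k(t)\big).
\end{equation}
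For both $\chi=k$ and $\chi=\Psi$ we have $\chi''\geq0$ and
\begin{equation}\label{eq:chi}
\chi(y)=\int_0^\infty\chi''(t)\,(t-y)_+\,\rmd t,\qquad y\geq0 .
\end{equation}

\begin{proposition}\label{prop:compare}
Let $F\geq0$ be an integrable random variable. Suppose that one of the following inequalities holds for all $\ell>0$:
\begin{align}
\E\big[F\,1_{F>\ell}\big]&\geq d\;\E\,\Psi(F\vee\ell),\label{eq:steinA}\\
\E\big[(F-1)\,1_{F>\ell}\big]&\geq(d-1)\,\E\,k(F\vee\ell)+k(\ell)\,\Pbb(F\leq\ell).\label{eq:steinB}
\end{align}
Then $\E(F-\ell)_+\geq\E(F_0-\ell)_+$ for all $\ell\geq0$. In particular, $\E F\geq H_d$.
\end{proposition}
\begin{proof}
We first check that $F_0$ gives equality in both relations. Its distribution function $Q$ satisfies $\ell Q'=d\,kQ$. The differences between the two sides of \eqref{eq:steinA} and of \eqref{eq:steinB} vanish at infinity. Their derivatives are
\[
-\ell Q'+d\,kQ\qquad\text{and}\qquad-(\ell-1+k)Q'-d\,k'Q ,
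\]
and both are zero, the second by \eqref{eq:kode}.

By right continuity, the hypothesis extends to $\ell=0$. The function $u(\ell)=\E(F-\ell)_+$ is continuous and has right derivative $-\Pbb(F>\ell)$. For $t\geq\ell$ we have $(t-F\vee\ell)_+=t-\ell+(F-t)_+-(F-\ell)_+$. So, by \eqref{eq:chi},
\[
\E\,\chi(F\vee\ell)=\chi(\ell)+\int_\ell^\infty\chi''(t)\big(u(t)-u(\ell)\big)\rmd t .
\]
Put $\Delta(\ell)=u(\ell)-\E(F_0-\ell)_+$. Subtracting the equality for $F_0$ from the hypothesis, we get
\begin{equation}\label{eq:maxpr}
\Delta(\ell)-\beta(\ell)\Delta'_+(\ell)\geq C\int_\ell^\infty\chi''(t)\big(\Delta(t)-\Delta(\ell)\big)\rmd t .
\end{equation}
Here $(\beta,C,\chi)$ is $(\ell,d,\Psi)$ in the first case, and $(\ell-1+k,d-1,k)$ in the second. In both cases $\beta\geq0$, since $k(\ell)\geq1-\ell/2$.

The function $\Delta$ is continuous and vanishes at infinity. If it took a negative value, it would have a negative global minimum at some $\ell\geq0$. There the right derivative $\Delta'_+$ is nonnegative. The left hand side of \eqref{eq:maxpr} would then be negative and the right hand side nonnegative, which is impossible.
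\end{proof}

\subsection{Positive quadratic forms}

The next lemma is proved in Appendix \ref{app:A}.

\begin{lemma}\label{lem:A}
Let $G:\Cbb\to(0,\infty)$ be the maximum of a positive constant and finitely many functions $z\mapsto\|\xi+z\xi'\|^2$, with $\xi,\xi'\in\Hscr$. Suppose that $G(z)\geq c|z+\nu|^2$ for all $z$, where $c\geq0$ and $\nu\in\Cbb$. If $z$ is a standard complex Gaussian variable, then
\begin{equation}\label{eq:lemA}
\E\big[(|z|^2-1)G(z)\big]\geq\E\int_0^\infty\Psi''(t)\,\big(ct-G(z)\big)_+\,\rmd t .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:gauss}(i)]
Refine $\Ao$ as in \eqref{eq:frame}, and put $c_b=\ip{v_b}{X_{x(b)}v_b}$. The sum in \eqref{eq:gaussA} equals $\sum_bw_bc_b$. If it vanishes there is nothing to prove, so we rescale the operators to make it equal to $d$. We must show that $F=\max_x\ip g{X_xg}$ has mean at least $H_d$.

Fix $\ell>0$ and let $G=F\vee\ell$. For a given $b$, write $g=g^\perp+zv_b$ with $z=\ip{v_b}g$; the variables $z$ and $g^\perp$ are independent. If $c_b>0$, the Cauchy--Schwarz inequality gives
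\[
G\geq\ip g{X_{x(b)}g}\geq\frac{|\ip{v_b}{X_{x(b)}g}|^2}{c_b}=c_b|z+\nu|^2,
\]
where $\nu$ depends only on $g^\perp$. If $c_b=0$, the bound $G\geq c_b|z|^2$ is trivial. We apply Lemma \ref{lem:A} conditionally on $g^\perp$, multiply by $w_b$ and sum over $b$. Since
\[
\sum_bw_b|\ip{v_b}g|^2=\|g\|^2\qquad\text{and}\qquad\sum_bw_b(c_bt-G)_+\geq d\,(t-G)_+ ,
\]
equation \eqref{eq:chi} yields $\E[(\|g\|^2-d)G]\geq d\,\E\Psi(G)$.

The variable $R=\|g\|^2$ has density proportional to $R^{d-1}\rme^{-R}$ and is independent of the direction of $g$. Along each direction, $F$ is proportional to $R$. An integration by parts gives
\[
\E[(R-d)G]=\E[R\,\partial_RG]=\E[F1_{F>\ell}].
\]
Thus \eqref{eq:steinA} holds, and Proposition \ref{prop:compare} concludes the proof.
\end{proof}

\subsection{Traceless quadratic forms}

Here the forms are indefinite, and we work on real lines. Let $\mu(\rmd r)=|r|\rme^{-r^2}\rmd r$, a probability on $\Rbb$. A standard complex Gaussian variable can be written as $r\rme^{\mathrm i\vartheta}$, where $r$ has law $\mu$ and $\vartheta$ is independent and uniform on $[0,\pi)$. The following lemma is proved in Appendix \ref{app:B}.

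\begin{lemma}\label{lem:B}
Let $D:\Rbb\to\Rbb$ be the maximum of finitely many real polynomials of degree at most two. Suppose that each of them is either constant or strictly concave, and that one of them is zero. Outside a finite set, define $f=-D''/2$ and $T=D-rD'/2$. Then
\begin{equation}\label{eq:lemB}
\int\Big(f+\frac{rD'}2\Big)\rmd\mu\geq\int\!\!\int_0^\infty k''(t)\,(ft-T)_+\,\rmd t\,\rmd\mu .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:gauss}(ii)]
We may assume that $\Ao$ maximizes the right hand side of \eqref{eq:gaussB}. The optimality conditions for this semidefinite program \cite{Hol73,YKL75} provide a selfadjoint $Y_0$ such that $Y_0\geq X_x$ and $(Y_0-X_x)\Ao(x)=0$ for all $x$. The maximum is $\Tr Y_0\geq0$. If it is zero, \eqref{eq:gaussB} holds because every form has mean zero. Otherwise we rescale so that $\Tr Y_0=d-1$.

Refine $\Ao$ as in \eqref{eq:frame}, and define
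\[
Z_b=Y_0-X_{x(b)},\qquad Y=\frac1{d-1}\sum_bw_bZ_b,\qquad K_b=Y-Z_b .
\]
Then $Z_b\geq0$, $Z_bv_b=0$ and $\Tr Z_b=d-1$. It follows that
\begin{equation}\label{eq:K}
Y\geq0,\qquad\Tr Y=d,\qquad\Tr K_b=1,\qquad K_bv_b=Yv_b,\qquad\sum_bw_bK_b=Y .
\end{equation}
Let $F=\max_b\ip g{K_bg}$. By \eqref{eq:K}, $F\geq\ip g{Yg}/d\geq0$. Since $K_b=X_{x(b)}+Y-Y_0$ and $\Tr(Y-Y_0)=1$, we have $\E\max_x\ip g{X_xg}\geq\E F-1$. By Proposition \ref{prop:compare}, it is therefore enough to prove \eqref{eq:steinB}.

Fix $\ell>0$ and put $G=F\vee\ell$. If $F>\ell$, let $K=K(g)$ be the first of the operators $K_a$ attaining the maximum $F$. If $F\leq\ell$, let $K=0$. For a given $b$, write $g=g^\perp+r\rme^{\mathrm i\vartheta}v_b$, and regard
\[
D_b=G-\ip g{K_bg}
\]
as a function of $r$. It is the maximum of the polynomials $\ip g{(Z_b-Z_a)g}$ and $\ell-\ip g{K_bg}$. Their leading coefficients are $-\ip{v_b}{Z_av_b}$ and $-\ip{v_b}{Yv_b}$, which are nonpositive. If one of these vanishes, then $Z_av_b=0$ or $Yv_b=0$ respectively, and the polynomial is constant. The choice $a=b$ gives the zero polynomial. Hence Lemma \ref{lem:B} applies to $D_b$; call $f_b$ and $T_b$ the associated functions.

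Except at finitely many $r$, a polynomial attaining the maximum coincides with $D_b$ in a neighbourhood. Thus, almost surely,
\[
f_b=\ip{v_b}{(Y-K)v_b},\qquad\frac{rD_b'}2=\re\ip g{(K-Y)P_bg}.
\]
By \eqref{eq:frame} and \eqref{eq:K},
\[
\sum_bw_bf_b=d-\Tr K,\qquad\sum_bw_b\frac{rD_b'}2=\ip g{(K-Y)g},\qquad\sum_bw_bT_b=d\,G-\ip g{Kg}.
\]
Now average \eqref{eq:lemB} over $g^\perp$ and $\vartheta$, and sum with the weights $w_b$. As $\E\ip g{Yg}=d$, the left hand sides add up to
\[
\E\big[\ip g{Kg}-\Tr K\big]=\E\big[(F-1)1_{F>\ell}\big].
\]
On the right hand side, the sum of the positive parts is at least the positive part of
\[
\sum_bw_b(f_bt-T_b)=\begin{cases}(d-1)(t-F)&\text{if }F>\ell,\\ d\,(t-\ell)&\text{if }F\leq\ell.\end{cases}
\]
Integrating against $k''$ and using \eqref{eq:chi}, we obtain \eqref{eq:steinB}.
\end{proof}

\section{Conclusions}\label{sec:concl}

We have found the exact cost of measuring all the observables of a finite-dimensional system at once. Whether it is expressed as lost information, as arbitrary noise or as state-independent noise, the cost is determined by the harmonic number $H_d$. It is already imposed by orthonormal bases, and the uniform measurement attains it for all POVMs.

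White noise for observables without symmetry is not covered by our argument. That statement is equivalent to the unsteerability of isotropic states under all POVMs up to the visibility $\eta_d$. Theorem \ref{thm:universal}(ii) reproduces the required traceless part of every effect, but it does not control the traces. The missing step is a version of \eqref{eq:steinB} for forms whose traces differ from one another.

Our proof also obtains the post-processings by separation, and explicit ones would be of interest. Finally, it is natural to ask how many observables are needed to come close to the values \eqref{eq:exact}.

\appendix

\section{Proof of the inequality on a complex line}\label{app:A}

Let $\theta(t)=(1-\rme^{-t})/t=\int_0^1\rme^{-st}\,\rmd s$. Then $0<\theta\leq1$ and $k(t)\theta(t)=\rme^{-t}$. Define
\[
\omega(y)=\int_y^\infty\big(\Psi(t)-k(t)\big)\theta(t)\,\rmd t .
\]

\begin{lemma}\label{lem:scalar}
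For all $y>0$ we have $\omega(y)>0$ and
\begin{equation}\label{eq:scalar}
\frac{k(y)^2}{|k'(y)|}\leq\Psi(y)+\sqrt{\frac{2\,\omega(y)\Psi(y)}y}\,.
\end{equation}
\end{lemma}
\begin{proof}
Let $j=k+k'$. Differentiating $(\rme^y-1)k=y$, and using \eqref{eq:kode}, we get
\[
j=\rme^{-y}(1+k')=\frac{k(1-k)}y .
\]
As $1+k'$ is increasing with values in $[1/2,1)$, we have $0<j(y)\leq\rme^{-y}$, and $j(t)\geq j(y)\rme^{y-t}$ for $t\geq y$. Hence
\[
\Psi(y)-k(y)=\int_y^\infty j(t)\,\rmd t\geq j(y).
\]
Also $\theta(t)\geq\theta(y)\rme^{y-t}$ for $t\geq y$, so $\omega\geq j\theta/2$. Consequently $2\omega\Psi\geq j\theta k=j\rme^{-y}\geq j^2$. On the other hand, $|k'|=k-j$ gives
\[
\frac{k^2}{|k'|}=k+j+\frac{j^2}{|k'|}\leq\Psi+\frac{j^2}{|k'|}\,.
\]
It remains to prove $|k'|/j\geq\sqrt y$. We have
\[
(8-3y)(\rme^y-1)=8y+y^2+\sum_{m\geq3}\frac{8-3m}{m!}\,y^m\leq y(8+y),
\]
that is, $1-k\leq4y/(8+y)$. Therefore $|k'|/j=y/(1-k)-1\geq1+y/4\geq\sqrt y$.
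\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:A}]
The function $\log G$ is subharmonic, because each $\log\|\xi+z\xi'\|^2$ is subharmonic or identically $-\infty$. Convolve $G$ with a smooth radial probability density of small support. This preserves subharmonicity of the logarithm, does not decrease $G$, and gives a smooth function whose derivatives grow at most quadratically. By dominated convergence it is enough to prove \eqref{eq:lemA} for such a function. Writing $\partial,\bar\partial$ for the Wirtinger derivatives, we then have
\begin{equation}\label{eq:logsub}
\partial\bar\partial G\geq\frac{|\partial G|^2}G,\qquad\E\big[(|z|^2-1)G\big]=\E\,\partial\bar\partial G .
\end{equation}
This settles the case $c=0$. Otherwise, dividing $G$ by $c$, we may take $c=1$.

Use the variable $\zeta=z+\nu$, and put $s=|\zeta|^2$ and $m=\exp(\bar\nu\zeta+\nu\bar\zeta-|\nu|^2)$. Then $G\geq s$, $\rme^{-|z|^2}=m\rme^{-s}$ and $\partial m=\bar\nu m$. By \eqref{eq:chi}, we have to prove
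\begin{equation}\label{eq:goalA}
\int_\Cbb m\,\rme^{-s}\big(\partial\bar\partial G-\Psi(G)\big)\,\rmd^2\zeta\geq0 .
\end{equation}
We will add a divergence that makes the integrand nonnegative at every point.

For $0\leq s\leq y$, define
\[
\kappa=\int_s^y\theta(t)\,\rmd t,\qquad U=k(y)\kappa+\rme^{-y},\qquad V=\Psi(y)\kappa+\omega(y),\qquad N=\Psi(y)\theta(s).
\]
Denoting partial derivatives by subscripts, we find
\begin{equation}\label{eq:partials}
U_y=k'(y)\kappa,\quad U_s=N_y,\quad V_s=-N,\quad V_y-U=-2k(y)\kappa,\quad(sN)_s=\Psi(y)\rme^{-s}.
\end{equation}
From now on $y=G(\zeta)$, and $k,k',\Psi,\omega$ are evaluated at $y$ unless another argument is shown. Let
\[
\Phi=m\,\big(-U\bar\partial G+\zeta N+\nu V\big).
\]
The chain rule gives
\begin{align*}
\frac{\re\partial\Phi}m={}&-U\partial\bar\partial G-U_y|\partial G|^2+(N_y-U_s)\re(\zeta\,\partial G)+(V_y-U)\re(\nu\,\partial G)\\
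&+(N+V_s)\re(\bar\nu\zeta)+(sN)_s+|\nu|^2V .
\end{align*}
By \eqref{eq:partials}, it follows that
\begin{multline}\label{eq:identity}
\rme^{-s}\big(\partial\bar\partial G-\Psi\big)+\frac{\re\partial\Phi}m\\
=(\rme^{-s}-U)\,\partial\bar\partial G+|k'|\kappa\,|\partial G|^2-2k\kappa\re(\nu\,\partial G)+V|\nu|^2 .
\end{multline}
The convexity of $k$ and the bound $y-t\geq\int_t^y\theta$ imply
\[
\rme^{-s}-U=\int_s^y\theta(t)\big(k(t)-k(y)\big)\rmd t\geq|k'|\int_s^y\theta(t)(y-t)\,\rmd t\geq\frac{|k'|\kappa^2}2 .
\]
Together with \eqref{eq:logsub}, this shows that \eqref{eq:identity} is at least
\[
\alpha|\partial G|^2-2k\kappa\,|\nu|\,|\partial G|+V|\nu|^2,\qquad\text{where}\quad\alpha=|k'|\kappa\Big(1+\frac\kappa{2y}\Big).
\]
This quadratic form is nonnegative. Indeed $\alpha,V\geq0$, and by the arithmetic--geometric mean inequality and \eqref{eq:scalar},
\[
\alpha V\geq|k'|\kappa\Big(\Psi\kappa+\omega+\frac{\Psi\kappa^2}{2y}\Big)
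\geq|k'|\kappa^2\Big(\Psi+\sqrt{\frac{2\omega\Psi}y}\Big)\geq k^2\kappa^2 .
\]

Finally, $U$, $V$ and $N$ are bounded by a constant times $(1+y)^2\rme^{-y}$, with $y\geq|\zeta|^2$. The factor $m$ grows at most exponentially in $|\zeta|$. So $\Phi$ decays faster than any power, and the integral of $\partial\Phi$ over large discs tends to zero. Multiplying \eqref{eq:identity} by $m$ and integrating proves \eqref{eq:goalA}.
\end{proof}

\section{Proof of the inequality on a real line}\label{app:B}

We prove Lemma \ref{lem:B} by decomposing $D$ into elementary functions. A \emph{bump} on the interval $[r_1,r_2]$ is the function $\big((r-r_1)(r_2-r)\big)_+$.

\subsection{Reduction to a single bump}

Subtract from $D$ the largest of its constant polynomials, which is nonnegative. This leaves the left hand side of \eqref{eq:lemB} unchanged and does not decrease the right hand side. So we may assume that $D$ has compact support. Choose points $t_0<\dots<t_N$ such that $D$ vanishes outside $(t_0,t_N)$ and coincides with one of its polynomials on each $[t_i,t_{i+1}]$.

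We claim that $D$ is a finite combination of bumps with nonnegative coefficients. More generally, let $P$ be a polynomial of degree at most two such that
\begin{itemize}
\item $P=D$ at $t_i$, at $t_j$ (with $i<j$), and at some point $t^*\notin[t_i,t_j]$;
\item $P(t_l)\leq D(t_l)$ for $i<l<j$.
\end{itemize}
We show by induction on $j-i$ that, on $[t_i,t_j]$, the function $D-P$ is a nonnegative combination of bumps supported in this interval. The claim is the case $P=0$, $i=0$, $j=N$.

If $j=i+1$, then $D$ coincides on the interval with a polynomial $P_1$ that satisfies $P_1\leq D$ on all of $\Rbb$. We have $P_1-P=\alpha(r-t_i)(t_j-r)$, and evaluation at $t^*$ gives $\alpha\geq0$. If $j>i+1$, take the largest $\alpha\geq0$ for which $P_1=P+\alpha(r-t_i)(t_j-r)$ is at most $D$ at the intermediate points. Equality holds at some $t_l$. The induction hypothesis applies to $P_1$ on $[t_i,t_l]$ with $t^*=t_j$, and on $[t_l,t_j]$ with $t^*=t_i$. This proves the claim.

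The left hand side of \eqref{eq:lemB} is linear in $D$, while the right hand side is subadditive and positively homogeneous. It is thus enough to consider one bump. On its support,
\[
f=1,\qquad T(r)=\frac{r_1+r_2}2\,r-r_1r_2 .
\]
Define $h(y)=\int_0^\infty k''(t)(y-t)_+\,\rmd t$. Then $h(y)=0$ for $y\leq0$, and $h(y)=k(y)-1+y/2$ for $y\geq0$. Since $\int_0^\infty k''=1/2$ and $\int_0^\infty tk''=1$, we have
\[
\int_0^\infty k''(t)(t-T)_+\,\rmd t=1-\frac T2+h(T).
\]
Moreover, an integration by parts gives $\int\frac12rD'\,\rmd\mu=\int(r^2-1)D\,\rmd\mu$. With these two identities, \eqref{eq:lemB} becomes
\begin{equation}\label{eq:bump}
\frac12\int_{r_1}^{r_2}r^2D\,\rmd\mu\geq\int_{r_1}^{r_2}h(T)\,\rmd\mu .
\end{equation}
By the symmetry $r\mapsto-r$, we may assume $r_1+r_2\geq0$.

\subsection{Bumps around the origin}

Let $r_1=-b<0$, $r_2=a\geq b$ and $c=(a-b)/2$. Then $T(r)=ab+cr$. Put
\[
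\phi(s)=D(\sqrt s)+D(-\sqrt s)=\sum_\pm\big(ab-s\pm2c\sqrt s\big)_+ ,\qquad
R(s,t)=\begin{cases}\phi(t),&t\geq s,\\ \phi(s)+(t-s)\phi'(s),&t<s.\end{cases}
\]
The identity $(\rme^s-1)k=s$ and its first two derivatives give $(\rme^s-1)k''+2h'-h=s/2$. Hence, integrating by parts,
\begin{align*}
\int_0^\infty\!\!\int_0^\infty k''(t)R(s,t)\,\rme^{-s}\,\rmd t\,\rmd s
&=\int_0^\infty\big[(\rme^s-1)k''\phi+h'\phi-h\phi'\big]\rme^{-s}\,\rmd s\\
&=\frac12\int_0^\infty s\,\phi(s)\,\rme^{-s}\,\rmd s=\int r^2D\,\rmd\mu .
\end{align*}
So \eqref{eq:bump} follows if, for almost all $s,t>0$,
\begin{equation}\label{eq:R}
R(s,t)\geq\sum_{r=\pm\sqrt s,\ -b<r<a}\big(T(r)-t\big)_+ .
\end{equation}
There are four cases.
\begin{itemize}
\item Let $t\geq s$. For each real $y$, the function $\tau\mapsto(y+\tau)_++(y-\tau)_+$ is nondecreasing on $[0,\infty)$. Take $y=ab-t$ and use $2c\sqrt t\geq c\sqrt s$.
\item Let $t<s<b^2$. Then $T(\pm\sqrt s)-t\geq ab-cb-b^2=cb\geq0$, and both sides equal $2(ab-t)$.
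\item Let $t<s$ and $b^2<s<a^2$. Only $r=\sqrt s$ contributes, and
\[
R(s,t)=T(\sqrt s)-t+ct/\sqrt s\geq T(\sqrt s)-t .
\]
Also $R(s,t)\geq0$, since it is affine in $t$ and nonnegative at $t=0$ and $t=s$.
\item Let $t<s$ and $s>a^2$. Both sides vanish.
\end{itemize}

\subsection{Bumps on one side of the origin}

Let $0\leq r_1<r_2$. Put $x=r-r_1$, $y=r_2-r$ and $L=r_2-r_1$. On the support, $D=xy$ and $T=(r_2x-r_1y)/2\leq r_2x/2$. For $t\geq0$ we have $h(t)\leq t/2$, because $k\leq1$. We also have $h(t)\leq t^2/12$, because $\tau\coth\tau\leq1+\tau^2/3$. Therefore
\[
h(T)\leq\frac x2\,\min\Big\{\frac{r_2}2,\frac{r_2^2L}{24}\Big\}.
\]
Let $\langle\,\cdot\,\rangle$ denote the mean for the probability on $[r_1,r_2]$ with density proportional to $xr\rme^{-r^2}$. For \eqref{eq:bump}, it suffices to prove
\begin{equation}\label{eq:side}
\langle r^2y\rangle\geq\min\Big\{\frac{r_2}2,\frac{r_2^2L}{24}\Big\}.
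\end{equation}

Suppose first that $\langle r\rangle\leq r_2/2$. The function $r^2xy\rme^{-r^2}$ vanishes at both endpoints. Integrating its derivative and using $r\geq x$, we get
\[
2\int_{r_1}^{r_2}r^3xy\,\rme^{-r^2}\rmd r=\int_{r_1}^{r_2}(2rxy+r^2y-r^2x)\,\rme^{-r^2}\rmd r\geq\int_{r_1}^{r_2}rx\,(3y-r)\,\rme^{-r^2}\rmd r .
\]
Thus $2\langle r^2y\rangle\geq3r_2-4\langle r\rangle\geq r_2$.

Suppose instead that $\langle r\rangle>r_2/2$, so that $\langle r^2\rangle\geq r_2^2/4$. The ratio $\langle r^2y\rangle/\langle r^2\rangle$ is the mean of $y$ for the density proportional to $x^4\cdot(r/x)^3\rme^{-r^2}$. Both $y$ and $(r/x)^3\rme^{-r^2}$ are decreasing in $r$. By Chebyshev's integral inequality, this mean is at least the mean of $y$ for the density proportional to $x^4$, which is $L/6$. Hence $\langle r^2y\rangle\geq r_2^2L/24$.

This proves \eqref{eq:side} and completes the proof of Lemma \ref{lem:B}.\qed

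\begin{thebibliography}{99}
\bibitem{BLW14} P.~Busch, P.~Lahti, R.~F.~Werner, Measurement uncertainty relations, J. Math. Phys. \textbf{55}, 042111 (2014).
\bibitem{BGT} A.~Barchielli, M.~Gregoratti, A.~Toigo, Measurement uncertainty relations for discrete observables: Relative entropy formulation, Commun. Math. Phys. \textbf{357}, 1253 (2018); arXiv:1608.01986.
\bibitem{BG20} A.~Barchielli, M.~Gregoratti, Entropic measurement uncertainty relations for all the infinite components of a spin vector, J. Phys. Commun. \textbf{4}, 055003 (2020).
\bibitem{BHSS13} P.~Busch, T.~Heinosaari, J.~Schultz, N.~Stevens, Comparing the degrees of incompatibility inherent in probabilistic physical theories, EPL \textbf{103}, 10002 (2013).
\bibitem{HSTZ14} T.~Heinosaari, J.~Schultz, A.~Toigo, M.~Ziman, Maximally incompatible quantum observables, Phys. Lett. A \textbf{378}, 1695 (2014).
\bibitem{DFK19} S.~Designolle, M.~Farkas, J.~Kaniewski, Incompatibility robustness of quantum measurements: a unified framework, New J. Phys. \textbf{21}, 113053 (2019).
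\bibitem{Des26} S.~Designolle, Most incompatible measurements and sum-of-squares optimisation, New J. Phys. \textbf{28}, 064509 (2026).
\bibitem{DF26} S.~Designolle, M.~Farkas, $k$-fold unbiased measurements and maximal incompatibility, arXiv:2609.20728.
\bibitem{WJD07} H.~M.~Wiseman, S.~J.~Jones, A.~C.~Doherty, Steering, entanglement, nonlocality, and the Einstein--Podolsky--Rosen paradox, Phys. Rev. Lett. \textbf{98}, 140402 (2007).
\bibitem{APBTA07} M.~L.~Almeida, S.~Pironio, J.~Barrett, G.~T\'oth, A.~Ac\'in, Noise robustness of the nonlocality of entangled quantum states, Phys. Rev. Lett. \textbf{99}, 040403 (2007).
\bibitem{HKRS15} T.~Heinosaari, J.~Kiukas, D.~Reitzner, J.~Schultz, Incompatibility breaking quantum channels, J. Phys. A \textbf{48}, 435301 (2015).
\bibitem{Wer89} R.~F.~Werner, Quantum states with Einstein--Podolsky--Rosen correlations admitting a hidden-variable model, Phys. Rev. A \textbf{40}, 4277 (1989).
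\bibitem{KO25} M.~Kotowski, M.~Oszmaniec, Pretty-good simulation of all quantum measurements by projective measurements, arXiv:2501.09339.
\bibitem{ZC24} Y.~Zhang, E.~Chitambar, Exact steering bound for two-qubit Werner states, Phys. Rev. Lett. \textbf{132}, 250201 (2024).
\bibitem{Ren24} M.~J.~Renner, Compatibility of generalized noisy qubit measurements, Phys. Rev. Lett. \textbf{132}, 250202 (2024).
\bibitem{ZC26} Y.-X.~Zhang, J.-L.~Chen, Exact POVM steering bound for high-dimensional Werner states, arXiv:2612.03902.
\bibitem{SS95} G.~Schechtman, M.~Schmuckenschl\"ager, A concentration inequality for harmonic measures on the sphere, in \emph{Geometric Aspects of Functional Analysis}, Oper. Theory Adv. Appl. \textbf{77}, 255 (1995).
\bibitem{Ste72} C.~Stein, A bound for the error in the normal approximation to the distribution of a sum of dependent random variables, Proc. Sixth Berkeley Symp. Math. Statist. Probab. \textbf{2}, 583 (1972).
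\bibitem{Haa15} E.~Haapasalo, Robustness of incompatibility for quantum devices, J. Phys. A \textbf{48}, 255303 (2015).
\bibitem{DSU21} S.~Designolle, V.~Srivastav, R.~Uola, N.~Herrera Valencia, W.~McCutcheon, M.~Malik, N.~Brunner, Genuine high-dimensional quantum steering, Phys. Rev. Lett. \textbf{126}, 200404 (2021).
\bibitem{Des22} S.~Designolle, Robust genuine high-dimensional steering with many measurements, arXiv:2110.14435.
\bibitem{BN22} A.~Bluhm, I.~Nechita, Maximal violation of steering inequalities and the matrix cube, Quantum \textbf{6}, 656 (2022).
\bibitem{Hol73} A.~S.~Holevo, Statistical decision theory for quantum systems, J. Multivariate Anal. \textbf{3}, 337 (1973).
\bibitem{YKL75} H.~P.~Yuen, R.~S.~Kennedy, M.~Lax, Optimum testing of multiple hypotheses in quantum detection theory, IEEE Trans. Inform. Theory \textbf{21}, 125 (1975).
\end{thebibliography}

\end{document}
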